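# Reactor Antineutrino Inverse Beta Decay at Second Order in QED: Cross-Section and Event Generation

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the order-$\alpha^2$ correction to the inverse beta decay total cross-section for static nucleons. The result is analytic and includes two-loop, real–virtual, two-photon and pair-emission contributions, with electron mass terms through $(m/E)^3$. We also show that, for a massless electron and without closed electron loops, the cross-section is $e^{-\pi\alpha}$ times a heavy–light spectral density to all orders in $\alpha$. Finally, we give an algorithm for unweighted events with this normalization, an explicit photon and exact four-momentum conservation.

**METHOD SUMMARY**

*Nature of problem:* Reactor neutrino detector simulations need the rate and the final state of inverse beta decay. Existing calculations of its long-distance radiative corrections stop at first order in $\alpha$.

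*Solution method:* The second-order rate is obtained from a known three-loop current correlator by removing the interaction with the final-state charge. Photons are generated without an infrared cutoff. The work is analytic, and no program or simulation is reported.

## 1. Introduction

Reactor antineutrinos are used both to measure oscillation parameters and to monitor reactor cores. Most experiments detect them through inverse beta decay (IBD), $\bar\nu_e+p\to e^++n$. As experiments such as JUNO [1] move below the percent level, their simulations must include radiative corrections.

The generator ERNIE of Altınlı and Gamsızkan [2] uses the lowest-order total cross-section and the angular distribution of Vogel and Beacom [3], which is valid to first order in the inverse nucleon mass $1/M$. It includes a constant inner correction and no photons. The tree-level cross-section is known with exact recoil [4], and the order-$\alpha$ corrections have a long history [5]. The most complete treatment is that of Tomalak, Liu and Li [6], later supplemented with pion and $\Delta$ loops [7]. Its long-distance QED corrections are of order $\alpha$.

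For neutron and nuclear beta *decay*, the order-$\alpha^2$ corrections were recently obtained by Cao, Hill, Plestid and Vander Griend [8] and by Crosas and Mereghetti [9]. There, the terms that depend on the nuclear charge are analytic. The charge-independent term, which is the one relevant to IBD, contains hard radiation that is integrated numerically.

In this paper we obtain the charge-independent term of the inclusive rate analytically, by combining the charge-dependent terms with the heavy quark effective theory (HQET) correlator of Chetyrkin and Grozin [10]. To our knowledge, the resulting IBD cross-section and the all-orders relation of Section 3.4 are new.

Section 2 defines the event rate. Section 3 states and derives the cross-section, Section 4 describes the event generation, and Section 5 concludes.

## 2. Reactor Neutrinos

For a reactor of thermal power $W_{th}$, the energies of the interacting antineutrinos are distributed, before oscillations, as

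$$\frac{dN}{dE_\nu}\propto\frac{W_{th}}{\sum_i f_ie_i}\sum_i f_iS_i(E_\nu)\,\sigma(E_\nu).\tag{1}$$

Here $f_i$, $e_i$ and $S_i$ are the fission fraction, energy release and antineutrino spectrum of isotope $i$. Any of the spectrum and burn-up models of [2] can be used. Our results concern $\sigma$ and the final state at a given $E_\nu$.

## 3. Inverse Beta Decay Cross-Section

For static nucleons, the final-state leptons and photons share the energy $E=E_\nu-(M_n-M_p)$. With $m$ the electron pole mass, we define

$$p=\sqrt{E^2-m^2},\quad \beta=\frac pE,\quad y=\frac mE,\quad \varphi=\operatorname{artanh}\beta,\quad x=e^{-\varphi},\quad \ell=\ln\frac{2E}{m},\quad a=\frac{\alpha}{4\pi}.$$

The symbol $O(y^4)$ allows for powers of $\ell$. Photons do not act on the spin of a static nucleon, so the inclusive cross-section factorizes:

$$\sigma=\sigma_0R,\qquad \sigma_0=\frac{G_F^2|V_{ud}|^2}{\pi}(g_V^2+3g_A^2)\,Ep,\qquad R=1+ar_1+a^2r_2+\dots\tag{2}$$

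The couplings $g_V$ and $g_A$ contain the inner corrections [11]. They are renormalized in the $\overline{\rm MS}$ scheme at $\mu=m$, where the running coupling is $\alpha+O(\alpha^3)$. In this scheme the known first-order term [5] is

$$r_1=17-\frac{16}{\beta}\mathrm{Li}_2\!\left(\frac{2\beta}{1+\beta}\right)+16\left(\frac\varphi\beta-1\right)\ln\frac{2p}{m}+\frac\varphi\beta\,(7+3\beta^2-16\varphi).\tag{3}$$

Our main result is

$$\boxed{\;\beta\,r_2=c_0-8\pi^2y+c_2\,y^2-\frac{104\pi^2}{9}\,y^3+O(y^4)\;}\tag{4}$$

with

$$c_0=10\ell^2+\left(\frac{32\pi^2}{9}-45\right)\ell+\frac{3161}{72}-\frac{617\pi^2}{27}+24\zeta_3+\frac{128\pi^4}{45},$$

$$c_2=-69\ell^2+\left(\frac{8\pi^2}{3}-\frac{71}{2}\right)\ell-\frac{85}{16}-\frac{3\pi^2}{2}-8\pi^2\ln2-8\zeta_3+\frac{76\pi^4}{45}.$$

Substituting reactor energies gives the following values.

| $E_\nu$ (MeV) | 3 | 4 | 6 | 8 |
|---|---|---|---|---|
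| $ar_1$ (%) | −1.16 | −1.34 | −1.55 | −1.67 |
| $a^2r_2$ ($10^{-5}$) | 3.5 | 4.4 | 5.6 | 6.4 |

At 3 MeV the $y^3$ term is 3% of $r_2$. The expansion should not be used close to threshold. At threshold itself, the zero-recoil form factor [8, 9] gives $a^2r_2=0.3\times10^{-5}$.

To derive Eq. (4), consider a static particle of charge $Z+1$ that turns into one of charge $Z$ and emits a positron. Let $Ep\,R_Z(E)$ be the rate summed over all lepton and photon states of total energy $E$, normalized to $R_Z=1$ at tree level. The neutrino has no electromagnetic interaction, so $R_Z$ is the same whether it is absorbed or emitted. IBD corresponds to $R=R_0$. We first find $R_{-1}$ and then the difference $R_{-1}-R_0$.

### 3.1. The Rate for a Neutral Initial Particle

For $Z=-1$, the weak vertex creates a static charge and an oppositely charged lepton from the QED vacuum. The inclusive rate is therefore the spectral density of the HQET heavy–light current correlator. The chiral projectors on the neutrino line select the Dirac structure $\gamma^0$, to which only operators of even dimension contribute.

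This density is given in Eq. (35) of [10]. For QED we set $C_F=T_F=n_l=1$ and $C_A=0$. At $\mu=m$,

$$\begin{aligned}Ep\,R_{-1}={}&\bar E^2\left[1+a\left(17+\tfrac{4\pi^2}{3}-6\ell\right)+a^2h\right]\\&-\frac{\bar m^2}{2}\left[1+a(6-18\ell)+a^2k\right]-\frac83(\pi^2-6)\,a^2\bar m^2+E^2O(y^4),\end{aligned}\tag{5}$$

where

$$h=10\ell^2-\left(45+\tfrac{88\pi^2}{9}\right)\ell+\tfrac{3161}{72}+\tfrac{835\pi^2}{27}+24\zeta_3+\tfrac{8\pi^4}{45},$$

$$k=138\ell^2-\left(73+\tfrac{16\pi^2}{3}\right)\ell+\tfrac{605}{24}-35\pi^2+40\zeta_3-\tfrac{32\pi^4}{45}.$$

Two variables must be converted to physical ones. The $\overline{\rm MS}$ electron mass is [12]

$$\frac{\bar m}{m}=1-4a+a^2z,\qquad z=\tfrac{593}{24}-\tfrac{23\pi^2}{3}+8\pi^2\ln2-12\zeta_3 .$$

The energy $\bar E$ is defined with no residual mass term in the static Lagrangian. Hence $\bar E=E+\delta M$, where $\delta M$ is the self-energy of the static charge. Through order $\alpha^2$, only the diagram with an electron loop has a scale. Subtracting its scaleless $m=0$ counterpart gives the known light-fermion mass shift [12]:

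$$\delta M=\frac{2\alpha^2}{\pi^2}\int_0^1\!dv\,v(1-v)\int_0^\infty\! dq\,\ln\!\left[1+\frac{m^2}{v(1-v)q^2}\right]=\frac{2\alpha^2m}{\pi}\int_0^1\!dv\sqrt{v(1-v)}=\frac{\alpha^2m}{4}.$$

Thus $\bar E^2=E^2(1+8\pi^2a^2y)$ to this order. The $a^2$ coefficient of $\beta R_{-1}$ is

$$H=h+8\pi^2y+H_2\,y^2+O(y^4),\tag{6}$$

where

$$\begin{aligned}H_2&=-\tfrac12\left[k-8(6-18\ell)+16+2z\right]-\tfrac83(\pi^2-6)\\&=-69\ell^2+\left(\tfrac{8\pi^2}{3}-\tfrac{71}{2}\right)\ell-\tfrac{85}{16}+\tfrac{45\pi^2}{2}-8\pi^2\ln2-8\zeta_3+\tfrac{16\pi^4}{45}.\end{aligned}$$

### 3.2. Single-Photon Emission

We next need the standard one-photon distribution [5, 13]. Let the positron have four-momentum $q=(E_e,\mathbf q)$ and the photon $k_\gamma=(\omega,\mathbf k)$, with $E_e+\omega=E$. In Coulomb gauge only the positron radiates. After summing over spins and polarizations, its momentum in the tree-level lepton tensor is replaced by $4\pi\alpha V^\mu$, where

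$$V^\mu=\frac{|\mathbf q_\perp|^2}{(q\cdot k_\gamma)^2}\,(q+k_\gamma)^\mu+\frac{(k_\gamma+q_\perp)^\mu}{q\cdot k_\gamma}.$$

Here $q_\perp=(0,\mathbf q_\perp)$, and $\mathbf q_\perp$ is the part of $\mathbf q$ orthogonal to $\mathbf k$. With $c=\hat{\mathbf q}\cdot\hat{\mathbf k}$ and $\mathbf n$ the neutrino direction relative to the final state,

$$\frac{d\sigma_\gamma}{\sigma_0}=\frac{\alpha}{2\pi}\frac{\omega|\mathbf q|}{Ep}\,(V^0+b\,\mathbf n\cdot\mathbf V)\,d\omega\,dc\,\frac{d\Omega_{\mathbf n}}{4\pi},\qquad b=\frac{g_V^2-g_A^2}{g_V^2+3g_A^2}.\tag{7}$$

Integration over the angles gives the photon spectrum

$$P(\omega)=\frac\alpha\pi\,\frac{2E(E_eu-|\mathbf q|)+\omega^2u}{\omega Ep},\qquad E_e=m\cosh u.\tag{8}$$

### 3.3. Removing the Final-State Charge

We use the following result of [8, 9]. Through order $\alpha^2$, the positron spectrum in a beta decay with daughter charge $Z$ is the tree-level spectrum times

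$$\left[1-\frac{\pi Z\alpha}{\beta}+Z^2\alpha^2f\right]\left[1+\delta^{(1)}+\delta^{(2)}+Z\alpha^2K\right],\qquad f=\frac{\pi^2}{3\beta^2}+\frac{11}{4}-\ln\frac{2p}{m}.\tag{9}$$

In Eq. (9) all kinematic variables are evaluated at the positron energy. The terms $\delta^{(n)}=O(\alpha^n)$ do not depend on $Z$. The function $K$ does not depend on the end-point energy. It is given by Eq. (30) of [8]:

$$\begin{aligned}K={}&\left(\frac1{\beta^2}-\frac{4+y^2}{4\beta}\right)\varphi^2+\left(\frac{7-5y^2}{2\beta^2}-\frac{13-3y^2}{6\beta}\right)\varphi+\frac{1+y^2}{\beta^2}\left(\ell+\ln\frac{\beta}{1-x}\right)\\&-\frac{2(2-y^2)}{\beta^2}\,\ell-\frac{4+y^2}{\beta}\mathrm{Li}_2(-x)+\frac2\beta\mathrm{Li}_2(-x^2)\\&+\frac{275+460y+159y^2-24y^3}{36(1+y)^2}-\frac{2\pi^2+48+(\pi^2-24)y^2}{12\beta}.\end{aligned}$$

Eq. (9) holds at fixed positron energy, whereas $R_Z$ is defined at fixed total energy. The $Z$-dependent terms involve at most one real photon. For an end-point energy $E_0$, the decay spectrum is the joint distribution of $(E_e,\omega)$ integrated over $\omega<E_0-E_e$ with the neutrino phase-space weight $(E_0-E_e-\omega)^2$. Three derivatives with respect to $E_0$ recover that joint distribution.

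Its $Z\alpha^2$ part therefore has two pieces. One is the $K$ term, located at $\omega=0$. The other is $-\pi Z\alpha/\beta_e$ times the order-$\alpha$ distribution at $Z=0$, where $\beta_e=\tanh u$. We write $1/\beta_e=1/\beta+(1/\beta_e-1/\beta)$ and integrate at fixed $E$. For $Z=-1$ this gives

$$R_{-1}-R_0=\frac{\pi\alpha}{\beta}(1+ar_1)+\alpha^2(f-K+X)+O(\alpha^3),\tag{10}$$

$$X=\frac\pi\alpha\int_0^{E-m}d\omega\,P(\omega)\left(\frac1{\beta_e}-\frac1\beta\right).$$

The integral converges at $\omega=0$. In terms of $u$ it reads

$$X=\int_0^\varphi\frac{du\,\sinh(\varphi-u)}{\cosh\varphi\,\sinh^2\varphi}\left[\frac{2\cosh\varphi\,(u\cosh u-\sinh u)}{\cosh\varphi-\cosh u}+u(\cosh\varphi-\cosh u)\right].$$

The second term is elementary. In the first we use

$$\frac{\sinh(\varphi-u)}{\cosh\varphi-\cosh u}=\frac{e^{-u}+x}{1-xe^{-u}}=e^{-u}+x+xe^{-2u}+O(x^2e^{-u}).$$

The result is

$$X=\frac y\beta+\frac{y^2}{\beta^2}\left(2J-\frac{3\varphi}{4}\right)-\frac{y^2(\varphi^2+1)}{4\beta},$$

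where

$$\begin{aligned}J&=\int_0^\varphi du\,(u\cosh u-\sinh u)\,\frac{e^{-u}+x}{1-xe^{-u}}\\&=\left(\frac{\varphi^2}{4}-\frac\varphi2+\frac38\right)+\left(\frac\varphi2-1+2x\right)+\frac{2x}{9}+O(x^2\varphi^2).\end{aligned}$$

We now expand with $\varphi=\ell-y^2/4+\dots$ and $x=y/2+y^3/8+\dots$. Up to $O(y^4)$,

$$\begin{aligned}X&=y+\left(\tfrac{\ell^2}{4}-\tfrac{3\ell}{4}-\tfrac32\right)y^2+\tfrac{49}{18}y^3,\\
K&=-\tfrac{5\ell}{3}+\tfrac{131}{36}-\tfrac{\pi^2}{6}+\left(\tfrac{\ell^2}{4}+\tfrac{5\ell}{12}+\tfrac{23}{72}-\tfrac{\pi^2}{6}\right)y^2+\tfrac32y^3,\\
f&=-\ell+\tfrac{11}{4}+\tfrac{\pi^2}{3}+\left(\tfrac12+\tfrac{\pi^2}{3}\right)y^2,\\
r_1&=-6\ell+17-\tfrac{8\pi^2}{3}+\left(6\ell+\tfrac{19}{2}-\tfrac{4\pi^2}{3}\right)y^2.\end{aligned}$$

By Eq. (10), the $a^2$ coefficient of $\beta(R_{-1}-R_0)$ is $T=4\pi^2[r_1+4\beta(f-K+X)]$, that is,

$$T=4\pi^2\left[\frac{121}{9}-\frac{2\pi^2}{3}-\frac{10\ell}{3}+4y+\left(6-\frac{\pi^2}{3}\right)y^2+\frac{26}{9}y^3\right]+O(y^4).\tag{11}$$

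Since $\beta r_2=H-T$, Eqs. (6) and (11) give Eq. (4).

### 3.4. A Relation Valid to All Orders

For $m=0$ and with closed electron loops omitted, the two rates obey

$$\boxed{\;R_0(E)=e^{-\pi\alpha}\,R_{-1}(E)\;}\tag{12}$$

to all orders in perturbation theory, at any common scale $\mu$.

Exponentiation of $\pi\alpha$ in the virtual corrections to neutron decay was found in [14]. Eq. (12) is exact and includes all real radiation. Our derivation adapts the known mismatch between circular and straight Wilson lines [15]. It uses the conformal covariance of gauge-invariant correlators in massless QED without electron loops [16].

*Correlators.* Take Euclidean points $x_1$ and $x_2$ separated by $\tau$ along the time axis. For a path $C$ from $x_2$ to $x_1$ with Wilson line $W[C]$, let

$$G[C]=\langle\psi(x_2)\,W[C]\,\bar\psi(x_1)\rangle.$$

Up to a common constant, the Laplace transform $G_Z(\tau)=\int dE\,e^{-E\tau}E^2R_Z$ is the coefficient of $\gamma_4$ in such a correlator.

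- For $Z=-1$, the static charge exists between the two vertices, and $C$ is the straight segment $C_0$.
- For $Z=0$, it exists before the first vertex and after the second. Then $C$ is the rest of the time axis, and we divide by the expectation value of the whole line to normalize the proton state.

The end-point operator is renormalized by the same local factor for every smooth path. It has the lowest dimension for its quantum numbers, so it transforms as a conformal primary.

*Bending the segment.* Let $C_\theta$ be the circular arc that meets the segment at the angle $\theta<\pi$. A conformal map $F$ sending $x_1$ to $0$ and $x_2$ to $\infty$ turns these arcs into rays. Conjugating a rotation of the rays by $F$ gives a conformal map that takes $C_0$ to $C_\theta$. This map is regular on $C_0$, and it fixes both end points with unit scale factor. Hence

$$G[C_\theta]=\Lambda_2\,G[C_0]\,\Lambda_1^{-1},$$

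where $\Lambda_{1,2}$ are its spin rotations at the end points. By rotational, parity and chiral symmetry, $G[C_0]$ is a multiple of the free propagator between $x_1$ and $x_2$. The free propagator is invariant under the same map, so $G[C_\theta]=G[C_0]$.

*Opening the arc.* Let $O_\theta$ be the full circle containing $C_\theta$. As $\theta\to\pi$, its radius $r=\tau/(2\sin\theta)$ diverges, and $C_\theta$ covers all of it except a gap of size $\tau$.

The photon field is Gaussian. Inserting $W[O_\theta]$ therefore multiplies a correlator by $\langle W[O_\theta]\rangle$ and shifts the field by the classical field of the circle. Near the gap this tends to the Coulomb field of a straight line. The gap is a neutral insertion on the line, so it couples to distances of order $r$ only through local operators of positive dimension. Their contributions vanish as powers of $\tau/r$. Consequently

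$$G_0=\lim_{\theta\to\pi}\frac{G_{-1}}{\langle W[O_\theta]\rangle}.$$

*The circle.* For any radius,

$$\ln\langle W[O_\theta]\rangle=-\frac{\alpha}{2\pi}\oint\!\!\oint\frac{dx\cdot dx'}{|x-x'|^2}=-\alpha\int_0^{2\pi}d\chi\left[\frac{1}{4\sin^2(\chi/2)}-\frac12\right]=\pi\alpha.$$

The first term in the bracket is a mass renormalization and vanishes in dimensional regularization. Thus $G_0=e^{-\pi\alpha}G_{-1}$, and inverting the Laplace transform gives Eq. (12).

As a consequence, let $h_n$ be the coefficient of $(C_F\alpha_s/4\pi)^n$ in the massless HQET spectral density, normalized to one at lowest order. These coefficients are known through $n=3$ [10, 17]. The purely photonic third-order IBD coefficient at $m=0$ is then

$$r_3^{\gamma}=h_3-4\pi^2h_2+8\pi^4h_1-\tfrac{32}{3}\pi^6 .$$

### 3.5. Checks

1. Without electron loops, the massless limit of $K$ is $11/4-\pi^2/6-\ell$ [8]. Then $f-K+X\to\pi^2/2$, and Eq. (10) becomes $R_{-1}=(1+\pi\alpha+\pi^2\alpha^2/2)R_0$. The diagrammatic results therefore confirm Eq. (12) through two loops.
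2. In IBD the static charge is in the initial state, so $\delta M$ must enter with the sign opposite to that in Eq. (6). The term $-8\pi^2y$ in Eq. (4) has exactly this value, although it was obtained through the unrelated integral $X$.
3. The order-$\alpha$ part of $\beta(R_{-1}-R_0)$ has no $y^2$ term. The renormalization group then forbids logarithms in the $y^2$ term of $T$. Both $\ell^2$ and $\ell$ cancel there in Eq. (11).

The charge-independent averages in Table 2 of [8] are weighted with nuclear Fermi functions and extend down to threshold, so they do not give $r_2$ directly. A rough unweighted average of Eq. (4), converted to their scale, has the same sign and order of magnitude. It differs from them by up to $2\times10^{-5}$, in either direction depending on the nucleus. We have not traced this difference, and a numerical comparison of identical quantities remains to be done.

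## 4. Inverse Beta Decay Event Simulation

We generate events with the positive-weight matching method of Nason [18] and a momentum rescaling like that of [19]. An order-$\alpha$ generator for beta decay was given by Glück [13].

Let $W^2=M_p^2+2M_pE_\nu$. At finite nucleon mass we define

$$E=\frac{W^2+m^2-M_n^2}{2W},$$

which equals $m$ at the exact threshold and has the correct static limit. Let $\sigma_{\rm tree}$ be the cross-section with exact recoil and weak magnetism [4]. Let $t(\cos\theta)$ be its center-of-mass angular distribution, normalized to unit mean. An event is generated as follows.

1. Draw $E_\nu$ from Eq. (1) with $\sigma=\sigma_{\rm tree}R(E)$.
2. Draw $\eta$ uniformly in $(0,1)$ and solve $U(\omega)=\eta$, where $U(\omega)=\exp[-\int_\omega^{E-m}P(\omega')\,d\omega']$.
3. Draw $c$ with density proportional to $V^0$, and construct $\mathbf q$ and $\mathbf k$.
4. Draw $\mathbf n$ with density $D/4\pi$, where
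$$D=t(\mathbf n\cdot\hat{\mathbf q})+b\,\mathbf n\cdot\left[\frac{\mathbf V}{V^0}+(\kappa-\beta)\hat{\mathbf q}\right],\qquad \kappa=\frac\alpha\pi y^2\varphi .$$
Rotate $\mathbf n$ onto the beam axis, with a uniform azimuth about it.
5. Give the positron, photon and neutron the momenta $\xi\mathbf q$, $\xi\mathbf k$ and $-\xi(\mathbf q+\mathbf k)$, where
$$\sqrt{m^2+\xi^2\mathbf q^2}+\xi\omega+\sqrt{M_n^2+\xi^2(\mathbf q+\mathbf k)^2}=W.$$
Boost the event to the laboratory frame.

*Unit weights.* The spectrum $P$ is positive and behaves as $1/\omega$ at small $\omega$. Hence $U$ increases from 0 to 1, and step 2 has a unique solution without a cutoff.

The quantity $V^0+\mathbf n\cdot\mathbf V$ is the squared amplitude for a pure Fermi transition, so $|\mathbf V|\le V^0$. With $|b|\simeq0.107$, the second term of $D$ is smaller than $0.22$ in magnitude, and its mean is zero. At reactor energies $t=1+b\beta\cos\theta+O(E_\nu/M)$ lies far above this bound. Thus $D/4\pi$ is a probability density.

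*Exact kinematics.* The left side of the equation in step 5 increases without bound from $m+M_n<W$. There is a unique solution $\xi$, and the event is on shell and conserves four-momentum. Moreover, $\xi=1$ at $\omega=0$, and $\xi\to1$ in the static limit. For $\alpha\to0$ the algorithm reproduces the tree-level distribution to all orders in $1/M$.

*Accuracy.* Take the static limit and a smooth, infrared-safe observable $A$. Let $A_\omega$ be its mean over steps 3 and 4 at fixed $\omega$, so that $A_\omega-A_0=O(\omega)$. Since $\int PU\,d\omega=1$, the generated events give

$$\begin{aligned}\int A\,d\sigma&=\sigma_0R\left[A_0+\int d\omega\,PU\,(A_\omega-A_0)\right]\\&=\sigma_0\left[(1+ar_1)A_0+\int d\omega\,P\,(A_\omega-A_0)\right]+O(\alpha^2).\end{aligned}$$

To order $\alpha$, the last integral is the real emission of Eq. (7) minus a term with tree-level kinematics and angular shape. The virtual correction is a multiple of the tree-level distribution plus $b\kappa\cos\theta$ (see [5], or Eq. (2.32) of [9] at vanishing photon energy). The $\kappa$ term is contained in $A_0$, and the multiple is fixed by the total rate $1+ar_1$. All such observables are therefore correct at order $\alpha$. The total rate is correct at order $\alpha^2$ within the range of Eq. (4).

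## 5. Conclusions

We have extended the static IBD cross-section from first to second order in $\alpha$, in analytic form through $(m/E)^3$. With the couplings defined at $\mu=m$, the new term rises from $3.5\times10^{-5}$ to $6.4\times10^{-5}$ between 3 and 8 MeV. The massless photonic series is fixed to all orders by the HQET spectral density through Eq. (12). The algorithm of Section 4 provides unweighted radiative events with the second-order normalization.

The correction is well below the present uncertainty of about $2\times10^{-3}$ from $g_A$, so its practical role is to replace an estimate of the truncation error by a calculated value. We have not computed the full mass dependence of $r_2$ near threshold or the second-order differential distributions. Mixed terms of order $\alpha E_\nu/M$ enter only through the product $\sigma_{\rm tree}R$. Their remainder, like the pion-loop terms of [7], can be comparable to or larger than $a^2r_2$ and is needed for an overall accuracy of $10^{-5}$.
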